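\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asc}{asc}

\title[On partitions avoiding forks]
{On partitions avoiding forks,\\ and a test for differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-M\'elou and Xin proved that set partitions with no $3$-nesting have a
D-finite generating function. We forbid instead a \emph{$3$-fork}: an arc that
encloses two arcs, neither of which encloses the other. The growth rate is
unchanged, but we prove that the generating function now satisfies no algebraic
differential equation, linear or not. The same holds for $k$-forks with any
$k\ge3$, for enhanced forks, for matchings, for permutations avoiding the two
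patterns $1324$ and $14523$, and for ascent sequences avoiding the single
pattern $120$.

In each case we show that the number of objects of size $n$ is
$\rho^n\exp(-\Theta(n^{1/3}(\log n)^{2/3}))$. The conclusion then follows from
a general test: if the nonnegative coefficients of a differentially algebraic
series carry a correction smaller than every power of $n$, then this correction
is a stretched exponential with a rational exponent and no logarithm.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{arcs} of a partition of $[n]=\{1,\ldots,n\}$ are the pairs $(i,j)$
such that $j$ is the successor of $i$ in its block. We say that $(i,j)$
\emph{encloses} $(i',j')$ if $i<i'$ and $j'<j$. A \emph{$k$-nesting} is a
sequence of $k$ arcs, each enclosing the next, and a \emph{$k$-crossing} is a
set of $k$ pairwise crossing arcs. To define \emph{enhanced} nestings, one also
counts $(i,i)$ as an arc whenever $\{i\}$ is a block. A \emph{matching} is a
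partition into blocks of size~$2$.

Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} showed that forbidding
$k$-crossings or $k$-nestings leaves the same number $C_k(n)$ of partitions.
Bousquet-M\'elou and Xin~\cite{BMX} proved that $\sum C_3(n)t^n$ is
\emph{D-finite}, meaning that it solves a linear differential equation with
polynomial coefficients, and that $C_3(n)$ is of order $9^n/n^7$. They obtained
the same results, with $8$ in place of $9$, in the enhanced case, and they
conjectured that D-finiteness fails for $k\ge4$. For matchings it holds for
every $k$.

Their conjecture is an instance of a wider question: how complicated can a
generating function become when one small configuration is forbidden? The class
that comes after D-finite series is that of \emph{D-algebraic} series, those
satisfying $P(t,U,U',\ldots,U^{(r)})=0$ for some nonzero polynomial $P$. It is
much larger, since it is closed under division and composition and contains the
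modular forms. All other series are called \emph{differentially
transcendental}.

For permutations, Garrabrant and Pak~\cite{GP} found a set of many thousands of
patterns whose avoiders are not counted by a D-finite series, and a
differentially transcendental example of the same kind is announced
in~\cite{Pak}. Albert, Homberger, Pantone, Shar and Vatter~\cite{AHPSV}
conjectured differential transcendence for a few classes defined by two or
three short patterns. Zinn-Justin~\cite{ZJ} recently proved that one of these
is not D-finite. One difficulty is a lack of tools. D-finiteness can be refuted
from the asymptotics of the coefficients, as in~\cite{BRS}, whereas proofs of
differential transcendence usually start from a functional equation of a
special form, as in~\cite{DHRS,Klazar}.

We show here that three arcs are enough. For $k\ge3$, a \emph{$k$-fork}
consists of a $(k-2)$-nesting and of two further arcs, both enclosed by all
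arcs of the nesting and neither enclosing the other. \emph{Enhanced} forks are
defined in the same way, with loops counted as arcs. The smallest partition
containing a $3$-fork is $15-234$, and the numbers of partitions with no
$3$-fork begin
$$
1,\ 1,\ 2,\ 5,\ 15,\ 51,\ 190,\ \ldots
$$
If the fork is turned upside down, so that two crossing arcs enclose a
$(k-2)$-nesting, one finds the numbers $C_k(n)$ again~\cite{BWX,BE}.

Below, $\alpha\oplus\beta$ is the permutation $\alpha$ followed by a copy of
$\beta$ on larger values, and $I_m=12\cdots m$. We write
$$
\omega(n)=n^{1/3}(\log n)^{2/3}.
$$

\begin{Theorem}\label{thm-fork}
Let $k\ge3$. Define $u_n$ and $\rho$ in one of the following four ways.
\begin{itemize}
\item[(a)] $u_n$ counts partitions of $[n]$ with no $k$-fork, and $\rho=k^2$.
\item[(b)] $u_n$ counts partitions of $[n]$ with no enhanced $k$-fork, and
$\rho=k^2-1$.
\item[(c)] $u_n$ counts matchings of $[n]$ with no $k$-fork, and $\rho=2k-2$.
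\item[(d)] $u_n$ counts permutations of $[n]$ avoiding $I_{k-2}\oplus213$ and
$I_{k-2}\oplus3412$, and $\rho=k^2$.
\end{itemize}
Then, with $n$ even in case {\rm(c)},
\begin{equation}\label{eq-main}
u_n=\rho^n\exp\big(-\Theta(\omega(n))\big),
\end{equation}
and the series $\sum u_nt^n$ is differentially transcendental.
\end{Theorem}

For $k=3$, cases (a) and (b) have the growth rates $9$ and $8$ found
in~\cite{BMX}. Case (d) is then the class of permutations avoiding $1324$ and
$14523$. We know of no previously published proof of differential transcendence
for a permutation class with a small basis.

The numbers $C_3(n)$ also occur in another setting. Let $\asc(x)$ be the number
of indices $i$ with $x_i<x_{i+1}$. An \emph{ascent sequence}~\cite{BCDK} is a
word $x_1\cdots x_n$ of nonnegative integers with $x_1=0$ and
$x_{i+1}\le1+\asc(x_1\cdots x_i)$. Yan~\cite{Yan} proved the conjecture of
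Duncan and Steingr\'{\i}msson~\cite{DS} that $C_3(n)$ counts the ascent
sequences avoiding the pattern $210$. We treat the pattern $120$, that is, we
forbid $x_l<x_i<x_j$ with $i<j<l$.

\begin{Theorem}\label{thm-asc}
The number $A_n$ of $120$-avoiding ascent sequences of length $n$ satisfies
$$
A_n=\mu^n\exp\big(-\Theta(\omega(n))\big),
$$
where $\mu=7.2958\ldots$ is the largest root of $\mu^3-8\mu^2+5\mu+1$. The
series $\sum A_nt^n$ is differentially transcendental.
\end{Theorem}

The growth rate $\mu$ was identified by Conway, Conway, Elvey Price and
Guttmann~\cite{CCEG}. Their numerical analysis suggested a correction
$\exp(-cn^\sigma)$. The theorem shows that no value of $\sigma$ fits exactly.

In both theorems, differential transcendence is caused by the logarithm in
$\omega(n)$. This is the content of our third result, which applies to any
counting problem and needs no functional equation.

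\begin{Theorem}\label{thm-test}
Let $U(t)=\sum u_nt^n$ have nonnegative coefficients and radius of convergence
$1/\rho$, with $0<\rho<\infty$. Assume that $u_n=O(\rho^nn^{-C})$ for every
$C$. If $U$ is D-algebraic, then there is a rational number $\sigma\in(0,1)$
such that
$$
0<\liminf_{n\to\infty}\ \frac{\log(\rho^n/u_n)}{n^\sigma}<\infty .
$$
\end{Theorem}

Here the logarithm is $+\infty$ when $u_n=0$. Under~\eqref{eq-main}, the lower
limit is infinite for $\sigma\le1/3$ and zero for $\sigma>1/3$. So the last
assertions of Theorems~\ref{thm-fork} and~\ref{thm-asc} follow from the
estimates.

We prove Theorem~\ref{thm-test} in Section~\ref{sec-test}. The idea is to
expand $U$ at its dominant singularity. This gives a divergent formal solution
of the differential equation, and such solutions can only diverge at certain
speeds. The two estimates are proved in Sections~\ref{sec-fork}
and~\ref{sec-asc}, and they have a common explanation. An object is a sequence
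of pieces, each of which costs a power of its size, and a piece of size $h$ can
only be placed when an auxiliary walk is at height of order $h$. Raising the
walk costs $\exp(-h^2/n)$, the pieces cost $\exp(-(n/h)\log h)$, and the best
compromise is $h=n^{2/3}(\log n)^{1/3}$. The same competition governs the
random walk on $\mathbb Z\wr\mathbb Z$~\cite{PSC}.

\section{Series with no differential equation}\label{sec-test}

\subsection{Divergent solutions}

\begin{Proposition}\label{prop-formal}
Let $f=\sum f_jx^j\in\mathbb C[[x]]$ be D-algebraic, with radius of
convergence~$0$. Then there is a rational number $s>0$ such that
$$
0<\limsup_{j\to\infty}\ |f_j|^{1/j}/j^{s}<\infty.
$$
\end{Proposition}

This statement belongs to a classical theory. An upper bound for some $s$ is
due to Maillet~\cite{Maillet}. The role of the Newton polygon of the linearized
equation was established by Malgrange~\cite{Malgrange} and
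Sibuya~\cite{Sibuya}, after work of Ramis~\cite{Ramis} on linear equations. Our
applications depend on the strict positivity of the upper limit. This can
presumably be extracted from Braaksma's multisummability
theorem~\cite{Braaksma}, but we give an elementary proof of the whole
proposition.

\begin{proof}
Let $\delta=x\,d/dx$. Choose a nonzero polynomial $P(x,y_0,\ldots,y_r)$ that
vanishes at $y_i=\delta^if$, with $r$ minimal and then with minimal degree in
$y_r$. Write
$$
\frac{\partial P}{\partial y_i}(x,f,\ldots,\delta^rf)=\sum_{t\ge0}a_{i,t}x^t,
\qquad p_t(Y)=\sum_{i=0}^ra_{i,t}Y^i,\qquad d_t=\deg p_t,
$$
where $\deg0=-\infty$. By minimality the series with $i=r$ is nonzero, so
$d_v=r$ for some $v$. For $s\ge0$, the maximum of $d_t-st$ is therefore
attained at some $t\le v$. Hence $[0,\infty)$ splits into finitely many
intervals, with rational division points, on each of which a single index
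$t\le v$ attains the maximum. Let $a<b$ be the ends of one interval, and let
$\tau\le v$ be its index. We shall prove:
\begin{equation}\label{eq-claim}
\text{if $b=\infty$ or $|f_j|^{1/j}=o(j^b)$, then $|f_j|^{1/j}=O(j^a)$.}
\end{equation}
Apply this to the intervals from right to left. Since $f$ diverges, we cannot
arrive at $|f_j|^{1/j}=O(1)$. So there is a division point $s>0$ at which
$|f_j|^{1/j}$ is $O(j^s)$ but not $o(j^s)$, as required.

\smallskip\noindent\emph{A recurrence.}
Let $M=v+1$ and $g=\sum_{i>M}f_ix^i$. Expand $P$ by Taylor's formula around the
polynomial $f-g$, and extract the coefficient of $x^{j+\tau}$. For large $j$
this gives
\begin{equation}\label{eq-rec}
\sum_{t=0}^{T}\tilde p_t(j+\tau-t)\,f_{j+\tau-t}+[x^{j+\tau}]\,Q=0 .
\end{equation}
Here $T\ge M$ is fixed, the $\tilde p_t$ are polynomials of degree at most $r$,
and $\tilde p_t=p_t$ for $t\le M$. The series $Q$ is a finite linear
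combination of products
\begin{equation}\label{eq-mon}
x^u\,(\delta^{e_1}g)\cdots(\delta^{e_m}g),\qquad u\ge0,\quad m\ge2,\quad
e_\nu\le r .
\end{equation}
The definition of $\tau$ gives $r-av\le d_\tau-a\tau$, and
\begin{equation}\label{eq-deg}
\deg\tilde p_t\le d_\tau+a(t-\tau)\quad(t>\tau),\qquad
\deg\tilde p_t\le d_\tau-b(\tau-t)\quad(t<\tau).
\end{equation}
When $b=\infty$, the second inequality means that $\tilde p_t=0$.

\smallskip\noindent\emph{Records.}
For $i>M$, define $G_i\ge0$ and $K_i\ge0$ by
$$
|f_i|=G_i\,(i!)^a\,i^{-r-2},\qquad G_i=K_i^{\,i-M}.
$$
It suffices to show that $K_i$ is bounded, so suppose that it is not. Call $j$
a \emph{record} if $K_j\ge K_i$ for $M<i<j$. There are infinitely many records,
and $K_j\to\infty$ along them.

Let $j$ be a large record. The term $t=\tau$ of~\eqref{eq-rec} is of order
$j^{d_\tau}|f_j|$. For $\tau<t\le T$ we have
$|f_{j+\tau-t}|=O(K_j^{-1}j^{-a(t-\tau)}|f_j|)$, so by~\eqref{eq-deg} the
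corresponding term is $O(K_j^{-1}j^{d_\tau}|f_j|)$.

The same bound holds for $Q$. Indeed, the coefficient of $x^{j+\tau}$
in~\eqref{eq-mon} has modulus at most
$$
\sum\ \prod_{\nu=1}^m K_j^{\,i_\nu-M}\,(i_\nu!)^a\,i_\nu^{-2},
$$
where the sum runs over $i_1+\cdots+i_m=j+\tau-u$ with all $i_\nu>M$. (These
conditions force $i_\nu<j$.) The total exponent of $K_j$ is at most
$j+\tau-2M\le j-M-1$. The product of the factorials is at most
$M!\,(j+\tau-M)!$. The sum of $\prod i_\nu^{-2}$ is $O(j^{-2})$, because one of
the indices is of order $j$. So the coefficient is
$O(K_j^{-1}j^{\,r-a(M-\tau)}|f_j|)$, and $r-a(M-\tau)\le d_\tau$.

The term $t=\tau$ must therefore be balanced by the terms $t<\tau$. If
$b=\infty$ these vanish, and we have a contradiction. If $b<\infty$,
then~\eqref{eq-deg} gives a constant $c>0$ such that every large record $j$
satisfies $|f_{j+e}|\ge c\,j^{be}|f_j|$ for some $e\in[1,\tau]$. Thus, for a
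fixed $\eps>0$, every large record $j$ is followed by an index $i>j$ such that
\begin{equation}\label{eq-jump}
G_i\ \ge\ \widetilde G_i:=G_j\prod_{j<\nu\le i}\eps\,\nu^{\,b-a}.
\end{equation}

The hypothesis of~\eqref{eq-claim} says that $K_j=o(j^{b-a})$. In particular
$K_j\le\eps j^{b-a}$ for large $j$, and then $\widetilde G_i^{1/(i-M)}$ is
nondecreasing for $i\ge j$. Hence the first $i>j$ that
satisfies~\eqref{eq-jump} is again a record. By iteration, we obtain $c'>0$ and
infinitely many $i$ with $G_i\ge c'\eps^i(i!)^{b-a}$. This contradicts
$K_i=o(i^{b-a})$, and proves~\eqref{eq-claim}.
\end{proof}

\subsection{Expansion at the dominant singularity}

\begin{proof}[Proof of Theorem~\ref{thm-test}]
Let $v_n=u_n/\rho^n$. The function $F(x)=\sum v_n(1-x)^n$ is of class
$C^\infty$ on $[0,1]$, and it satisfies an algebraic differential equation,
obtained from that of $U$ by an affine change of variable. Taking the Taylor
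series at $0$ commutes with sums, products and derivatives. So the formal
series
$$
\sum_{j\ge0}m_j(-x)^j,\qquad m_j=\sum_nv_n\binom nj,
$$
satisfies the same equation. It diverges, since by positivity
$\sum m_jx^j=\sum v_n(1+x)^n=\infty$ for all $x>0$. Let $s$ be given by
Proposition~\ref{prop-formal}, and put $\sigma=1/(1+s)$.

There is a constant $C\ge1$ such that $v_n(n/j)^j\le m_j\le(Cj^s)^j$ for
$1\le j\le n$. Choosing $j=\lfloor(n/(eC))^\sigma\rfloor$ gives
$v_n\le e^{-j}$. So the lower limit in the theorem is positive.

Suppose that it is infinite. Then for each $R>0$ we have
$v_n=O(n^{-2}e^{-Rn^\sigma})$. Hence, for $j\ge1$,
$$
m_j\le\frac{C_R}{j!}\,\sup_{y>0}\,y^je^{-Ry^\sigma}
=\frac{C_R}{j!}\Big(\frac j{e\sigma R}\Big)^{j/\sigma}.
$$
Thus $\limsup m_j^{1/j}/j^s\le e\,(e\sigma R)^{-1/\sigma}$. Letting
$R\to\infty$ contradicts the choice of $s$.
\end{proof}

\section{Partitions with no $k$-fork}\label{sec-fork}

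\subsection{Two lemmas}
The following facts will also be used in Section~\ref{sec-asc}. The first one
is the source of the logarithm.

\begin{Lemma}[\bf Short pieces]\label{lem-short}
Let $w_1,w_2,\ldots\ge0$ satisfy $\sum w_\ell\le1/2$ and
$\sum w_\ell(1-e^{-\lambda\ell})=O(\sqrt\lambda)$ as $\lambda\to0^+$. Then for
all large $h$,
$$
\sum_{\ell\le h}w_\ell\,e^{\eta\ell}\le\frac23,\qquad\text{where }
\eta=\frac{\log h}{4h}.
$$
\end{Lemma}

\begin{proof}
For $\ell\le h$, convexity gives
$e^{\eta\ell}-1\le h^{1/4}\ell/h\le2h^{1/4}(1-e^{-\ell/h})$. So the sum is at
most $1/2+O(h^{-1/4})$.
\end{proof}

\begin{Lemma}[\bf From some sizes to all sizes]\label{lem-all}
Let $u_n\ge1$ and $u_{n+n'}\ge u_nu_{n'}$. Assume that for some $c,C>0$ and
every large $n$, there is $n'\in[cn,n]$ with
$u_{n'}\ge\rho^{n'}e^{-C\omega(n)}$. Then $u_n\ge\rho^ne^{-O(\omega(n))}$. The
same holds if all indices are restricted to be even.
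\end{Lemma}

\begin{proof}
Use $u_n\ge u_{n'}u_{n-n'}$, and repeat with $n-n'\le(1-c)n$ until the
remainder is bounded. The successive losses are dominated by a geometric
series, since $\omega(n-n')\le(1-c)^{1/3}\omega(n)$.
\end{proof}

\subsection{Encoding by words}
From now on $k$ is fixed, and constants may depend on it. We first give
permutations a set of arcs. Write an entry of a permutation of $[n]$ as
$(i,j)$ if it stands in position $i$ and has the $j$th \emph{largest} value.
Then $(i,j)$ encloses $(i',j')$ exactly when the second entry is later and
larger than the first. The entries that enclose no other entry are the
right-to-left maxima, which we simply call \emph{maxima}. We call the other
entries \emph{arcs}. They need not satisfy $i\le j$.

\begin{Lemma}
A permutation avoids $I_{k-2}\oplus213$ and $I_{k-2}\oplus3412$ if and only if
its arcs contain no $k$-fork.
\end{Lemma}

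\begin{proof}
An occurrence of either pattern contains a fork of arcs, which ends with the
$2$ and the $1$ of $213$, or with the $3$ and the $1$ of $3412$. Conversely,
let $e,e'$ be the last two arcs of a fork, with $e$ earlier and larger than
$e'$. Let them enclose the entries $f$ and $f'$ respectively. If $f$ is later
than $e'$, or $f'$ is larger than $e$, we obtain $I_{k-2}\oplus213$. Otherwise
$e,f,e',f'$ form the pattern $3412$.
\end{proof}

We can now treat the four cases of Theorem~\ref{thm-fork} together, and we call
the objects being counted \emph{diagrams}. Concatenating two diagrams creates
no fork, so $u_{n+n'}\ge u_nu_{n'}$.

The following encoding adapts one used by B\'ona~\cite{Bona} for permutations.
The \emph{depth} of an arc is the largest size of a nesting that encloses it.
Give an arc of depth $d$ the \emph{colour} $\max(k-3-d,0)$. Two arcs of the
same positive colour never enclose one another, so these arcs are determined by
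their sets of left and right ends.

The arcs of colour $0$ contain no $3$-fork. Number their left ends in
increasing order and their right ends in decreasing order. They then define a
permutation $\pi$, in which enclosure corresponds to the pattern $12$ and a
$3$-fork to the pattern $132$. So $\pi$ avoids $132$.

To each $x\in[n]$ attach the \emph{letter} $(\alpha,\beta)$, where $\alpha$ is
the colour of the arc $(x,\cdot)$ and $\beta$ is the colour of the arc
$(\cdot,x)$. We write $*$ for a missing arc. In cases (a) and (d), all letters
are \emph{allowed}. In case (b), all letters except $(*,*)$ are allowed. In
case (c), the allowed letters are those with exactly one $*$. A diagram is
determined by its word of $n$ letters and by $\pi$. In case (d) this is because
the maxima decrease from left to right.

Give the symbol $0$ the weight $2$, and give the weight $1$ to the symbols
$*,1,\ldots,k-3$. The weight of a letter is the product of the weights of its
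two symbols. In each of the four cases, the allowed letters have total weight
$\rho$. Draw $n$ allowed letters independently, with probabilities proportional
to their weights. Then
\begin{equation}\label{eq-prob}
\text{a word with $m$ zeros in each component has probability $4^m/\rho^n$.}
\end{equation}

One more remark is needed in case (d). The $s$th maximum is $(i,j)$, where $i$
and $j$ are the positions of the $s$th star in the first and in the second
component. Hence a pair $(i,j)$ with no star at either end encloses a maximum
if and only if
\begin{equation}\label{eq-star}
\#\{x\le i:\alpha_x=*\}<\#\{x\le j:\beta_x=*\}.
\end{equation}

\subsection{The upper bound}
Let $E_\pi$ be the event that the random word and $\pi$ encode a diagram.
By~\eqref{eq-prob},
\begin{equation}\label{eq-sum}
u_n/\rho^n=\sum_{\pi\text{ avoids }132}4^{-|\pi|}\,\mathbb P(E_\pi).
\end{equation}
Cut $\pi$ after its largest entry, and repeat with what remains. This writes
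$\pi$ as a sequence of \emph{pieces}. Each piece ends with its largest entry,
and its entries exceed those of all later pieces. The number of pieces of size
$\ell$ is the Catalan number $\mathrm{Cat}_{\ell-1}$. The weights
$w_\ell=\mathrm{Cat}_{\ell-1}/4^\ell$ satisfy
$$
\sum_\ell w_\ell\,e^{-\lambda\ell}=\frac{1-\sqrt{1-e^{-\lambda}}}2 .
$$
So Lemma~\ref{lem-short} applies, and $\sum_\pi4^{-|\pi|}=2$.

Let $p$ be the probability that a given component of a letter is $0$. Consider
the numbers of zeros and of stars in either component of any prefix of the
word, and let $D$ be the largest deviation of one of these numbers from its
mean. Hoeffding's inequality gives
\begin{equation}\label{eq-hoeff}
\mathbb P(D\ge y)\le8n\,e^{-2y^2/n}.
\end{equation}

Suppose that $E_\pi$ holds and that $\pi$ has a piece of size $\ell$, preceded
by $m$ entries. The last entry of this piece is an arc $(i,j)$. Counting from
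the left among the arcs of colour $0$, the point $i$ is the $(m+\ell)$th left
end and $j$ is the $(m+1)$st right end. Therefore
$$
\ell-1\le p\,(i-j)+2D .
$$
In cases (a)--(c) we have $i\le j$. In case (d) a star has probability $1/k$,
and~\eqref{eq-star} gives $i-j\le2kD$. So $\ell-1\le(2k+2)D$ in every case.

Let $h=\lfloor n^{2/3}(\log n)^{1/3}\rfloor$. If $\pi$ has a piece larger than
$h$, or if $|\pi|<pn/2$, then $E_\pi$ implies $D\ge ch$ for a constant $c>0$.
By~\eqref{eq-hoeff}, these permutations contribute at most
$16n\exp(-2c^2h^2/n)$ to~\eqref{eq-sum}. By Lemma~\ref{lem-short}, the others
contribute at most
$$
e^{-\eta pn/2}\sum_{s\ge0}(2/3)^s=3\exp\Big(-\frac{pn\log h}{8h}\Big).
$$
Both $h^2/n$ and $(n/h)\log h$ are of order $\omega(n)$. This proves the upper
bound in~\eqref{eq-main}.

\subsection{The lower bound}
We use a staircase construction, in the manner of Albert, Pantone and
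Vatter~\cite{APV}, with steps whose sizes vary quadratically. Let $n$ be large,
let $L=\lceil\log n\rceil$, and let $m=\lfloor\eps(n/L)^{1/3}\rfloor$ for a
small constant $\eps$. Put
$$
\lambda_j=kL\min(j,2m-j)^2\quad(0\le j\le2m),
$$
and $\lambda_j=0$ for other $j$. Let $\gamma_c$ be the weight of the colour
$c$. We build a word from consecutive \emph{segments}, numbered
$1\le j\le2m+k-3$. In segment $j$, each colour $c$ will occur
$\gamma_c\lambda_j$ times in the first component and
$\gamma_c\lambda_{j-1-c}$ times in the second.

\smallskip\noindent\emph{The words.}
Fix $j$, and let $\lambda^-$ and $\lambda^+$ be the smallest and the largest of
$\lambda_{j-k+2},\ldots,\lambda_j$. Take each allowed letter a number of times
equal to its weight multiplied by $\lambda^-/k$, or by $\lambda^-$ in case (c).
Each colour $c$ now occurs $\gamma_c\lambda^-$ times in each component. Reach
the prescribed numbers by adding $O(\lambda^+-\lambda^-)$ letters $(c,*)$ and
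$(*,c)$, which are allowed in all cases. Segment $j$ is an arbitrary ordering
of the resulting multiset.

The length $s$ of the segment is of order $\lambda^+$. So the total length $n'$
is of order $Lm^3$, and we fix $\eps$ so that $n'\in[c_0n,n]$ for some $c_0>0$.
In case (c), $n'$ is even.

Let the letter $x$ have probability $q_x$ and multiplicity $s_x$ in the
segment. Then $|s_x-sq_x|=O(\lambda^+-\lambda^-)$, because the multiplicities
were proportional to $q_x$ before the last letters were added. Let $A$ be the
number of allowed letters. The standard estimate for multinomial
probabilities~\cite[Section~11.1]{CT} shows that $s$ random letters have these
multiplicities with probability at least
$$
(s+1)^{-A}\exp\Big(-\sum_xs_x\log\frac{s_x}{sq_x}\Big)
\ \ge\ (s+1)^{-A}\exp\Big(-\sum_x\frac{(s_x-sq_x)^2}{sq_x}\Big).
$$
This is at least $n^{-O(1)}$, since
$$
\frac{(\lambda^+-\lambda^-)^2}{\lambda^+}
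\le4\big(\sqrt{\lambda^+}-\sqrt{\lambda^-}\big)^2\le4k^3L .
$$
By~\eqref{eq-prob}, we have built at least
$\rho^{n'}n^{-O(m)}\prod_j4^{-2\lambda_j}$ words.

\smallskip\noindent\emph{The arcs.}
Join the left ends of colour $c$ in segment $j$ to the right ends of colour $c$
in segment $j+1+c$. For $c>0$, join them in order, so that none of these arcs
encloses another. For $c=0$, use any $132$-avoiding permutation. This gives
$\mathrm{Cat}_{2\lambda_j}\ge4^{2\lambda_j}n^{-O(1)}$ choices for each $j$.

Suppose that an arc with parameters $(j,c)$ encloses one with parameters
$(j',c')$. Then $j\le j'$ and $j'+c'\le j+c$. So either $c'<c$, or $c'=c=0$ and
$j'=j$. In a $k$-fork, the innermost arc of the nesting would thus have colour
$0$, and it would form a pattern $132$ with the last two arcs, for a single
value of $j$. Hence there is no $k$-fork.

In cases (a)--(c) we have a diagram. In case (d), fill the unused positions
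with the unused values in decreasing order. If an arc starts in segment $j$,
the first $j$ segments contain more left ends than right ends, and hence fewer
stars in the first component than in the second. So every arc
satisfies~\eqref{eq-star}. The added entries are therefore exactly the maxima,
and again we have a diagram.

The colour used for an arc is determined by the segments containing its ends,
so different choices give different diagrams. Thus
$$
u_{n'}\ge\rho^{n'}n^{-O(m)}=\rho^{n'}e^{-O(\omega(n))}.
$$
Lemma~\ref{lem-all} completes the proof of Theorem~\ref{thm-fork}.\qed

\section{Ascent sequences with no pattern 120}\label{sec-asc}

\subsection{A functional equation}
Cut a word just before each of its strict left-to-right maxima
$M_0<M_1<\cdots<M_m$. The word avoids $120$ if and only if two conditions hold.
First, for $j\ge1$, the factor beginning with $M_j$ takes its values in
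$[M_{j-1},M_j]$. Second, each factor avoids $120$ once its first letter is
removed. These conditions are clearly necessary. They are sufficient because,
under the first one, an occurrence of $120$ must lie in a single factor and
cannot use its first letter.

In this section, a \emph{piece} is a pair $\beta=(d,\xi)$, where $d\ge1$ and
$\xi$ is a possibly empty $120$-avoiding word on $\{0,\ldots,d\}$. It describes
the factor beginning with $M_j$, with $d=M_j-M_{j-1}$ and with $M_{j-1}$
subtracted from all letters. Its \emph{size} and its \emph{gain} are
$$
|\beta|=1+|\xi|,\qquad X(\beta)=1+\asc(\xi)-d.
$$
The factor creates $1+\asc(\xi)$ ascents, and the inequality defining ascent
sequences need only be checked at the $M_j$. So a $120$-avoiding ascent
sequence consists of $\ell_0\ge1$ zeros followed by pieces
$\beta_j=(d_j,\xi_j)$, $1\le j\le m$, subject only to
\begin{equation}\label{eq-slack}
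d_j\le1+S_{j-1},\qquad\text{where }S_j=X(\beta_1)+\cdots+X(\beta_j).
\end{equation}
The number $S_j$ is the current number of ascents minus the current maximum. It
is nonnegative by~\eqref{eq-slack}. Consequently, a sequence with maximum $M$
may be followed by any other one raised by $M+1$, and $A_{n+n'}\ge A_nA_{n'}$.

Let $V$ be the sum of $t^{|\xi|}y^{\asc(\xi)}z^d$ over all $d\ge0$ and all
$120$-avoiding words $\xi$ on $\{0,\ldots,d\}$. Let $W=V-1/(1-t)$ be its part
with $d\ge1$, and let
$$
B=tyW=\sum_\beta t^{|\beta|}\,y^{1+\asc(\xi)}z^d .
$$
The same decomposition, applied to $\xi$, gives
\begin{equation}\label{eq-V}
(1-z)V=1+\frac{tV}{1-B}.
\end{equation}
Here $tV$ accounts for the first factor and $1/(1-B)$ for the later ones, while
$1/(1-z)$ accounts for the unused top of the alphabet.

Now fix $z\in(0,1)$ and set $y=1/z$, so that a piece has weight
$t^{|\beta|}z^{-X(\beta)}$. Each coefficient in $t$ is a convergent sum.
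Solving~\eqref{eq-V}, which is quadratic in $B$, we obtain
\begin{equation}\label{eq-B}
B=\frac12\bigg(1-v-\sqrt{\frac{g}{1-z}}\bigg),\qquad
v=\frac{t^2}{z(1-t)},\qquad g=(1-z)(1+v)^2-4v-4t .
\end{equation}

\subsection{The critical weights}
Let $\gamma=2\cos(3\pi/7)=0.4450\ldots$, so that
$\gamma^3-\gamma^2-2\gamma+1=0$. Put
$$
t_0=\gamma(1-\gamma)^2=0.1370\ldots,\qquad z_0=\gamma^2=0.1980\ldots
$$
Reducing modulo this cubic shows that $t_0=1/\mu$, and that at $(t_0,z_0)$
$$
v=1-2\gamma,\qquad g=0,\qquad\partial_zg=0 .
$$
At the same point, $z^2\partial_z^2g=6v^2-4v-2zv^2<0$. Moreover
$\partial_tg<0$ as long as $0\le t<1$ and $v\le1$.

For $z=z_0e^{-\theta}$ with $\theta$ small, the smallest positive zero of $g$
in $t$ is therefore simple. Write it as $t_0e^{-\varphi(\theta)}$. The function
$\varphi$ is analytic, with
$$
\varphi(0)=\varphi'(0)=0,\qquad\varphi''(0)>0 .
$$
By Pringsheim's theorem and monotone convergence, the series $B$ converges up
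to and including this zero. Define
$$
w_\theta(\beta)=t_0^{|\beta|}\,z_0^{-X(\beta)}\,
e^{\theta X(\beta)-\varphi(\theta)|\beta|}.
$$
Formula~\eqref{eq-B} shows that, uniformly for small $|\theta|$ and for
$0<\lambda\le1$,
\begin{equation}\label{eq-crit}
\sum_\beta w_\theta(\beta)\le\frac12,\qquad
\sum_\beta w_\theta(\beta)\big(1-e^{-\lambda|\beta|}\big)=\Theta(\sqrt\lambda).
\end{equation}
Finally, summing over the sequences of length $n$ described
by~\eqref{eq-slack}, we have
\begin{equation}\label{eq-A}
A_n/\mu^n=\sum t_0^{\ell_0}\,z_0^{S_m}\prod_{j=1}^mw_0(\beta_j).
\end{equation}

\subsection{The upper bound}

\begin{Lemma}[\bf Long pieces need large alphabets]\label{lem-alph}
There is $\eps>0$ such that the pieces with $|\beta|=\ell$ and $d\le\eps\ell$
have total $w_0$-weight $O((4/5)^\ell)$.
\end{Lemma}

\begin{proof}
With $y$ and $z$ independent, \eqref{eq-V} reads $W=\Psi(W)$, where
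$$
\Psi(W)=zV+tW+\frac{t^2yVW}{1-tyW},\qquad V=\frac1{1-t}+W .
$$
The series $\Psi$ has nonnegative coefficients, and each of its terms is
divisible by $t$ or $z$. So $W$ is the increasing limit of the iterates of
$\Psi$ at $0$.

Take $t=1/5$ and $y=1/z_0<6$. For $z=0$ we have $\Psi(0)=0$ and
$\Psi'(0)=t+t^2y/(1-t)<1/2$. Hence $\Psi(u)\le u$ for some small $u>0$ and some
$z=z_1\in(0,z_0)$. Thus $B(1/5,1/z_0,z_1)$ is finite. The weight $w_0(\beta)$
equals the term of $\beta$ in this sum multiplied by
$(5t_0)^{|\beta|}(z_0/z_1)^d$. Since $5t_0<4/5$, any small $\eps$ will do.
\end{proof}

Let $h=\lfloor n^{2/3}(\log n)^{1/3}\rfloor$ again. Consider first the
sequences in which all $S_j<h$. Their pieces have $d\le h$. Put $h'=h/\eps$ and
$\eta=(\log h')/(4h')$. Apply Lemma~\ref{lem-short} to the pieces of size at
most $h'$, and Lemma~\ref{lem-alph} to the longer ones. For large $n$ this
gives
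$$
\sum_{\beta:\ d\le h}w_0(\beta)\,e^{\eta|\beta|}\le\frac23+o(1)\le\frac34 .
$$
So these sequences contribute $O(e^{-\eta n})$ to~\eqref{eq-A}.

In any other sequence, some $S_j\ge h$. For small $\theta>0$ we then have
$$
z_0^{S_m}\le e^{-\theta S_m}
\le e^{-2\theta h}\,e^{\theta S_j}\,e^{-\theta(S_m-S_j)} .
$$
Choose $K$ so that $\varphi(\pm\theta)\le K\theta^2$ for small $\theta$. The
term of this sequence in~\eqref{eq-A} is at most
$$
e^{-2\theta h+K\theta^2n}\ t_0^{\ell_0}\prod_{i\le j}w_\theta(\beta_i)
\prod_{i>j}w_{-\theta}(\beta_i).
$$
Sum over $\ell_0$, $j$, $m$ and all pieces using~\eqref{eq-crit}, and take
$\theta=h/(Kn)$. The total is $O(e^{-h^2/(Kn)})$. As $\eta n$ and $h^2/n$ are
both of order $\omega(n)$, the upper bound in Theorem~\ref{thm-asc} follows.

\subsection{The lower bound}
Write $L=\log n$.

\begin{Lemma}[\bf Steering]\label{lem-steer}
There are positive constants $\Lambda,C_0,C_1,c_1,c_2$ with the following
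property. For $n$ large, for $C_0L\le\ell\le n$, and for either sign, the
pieces such that
$$
\ell\le|\beta|\le\Lambda\ell,\qquad
c_1\sqrt{\ell L}\le\pm X(\beta)\le c_2\sqrt{\ell L}
$$
have total $w_0$-weight at least $n^{-C_1}$. Moreover $c_2\sqrt{\ell L}\le\ell$.
\end{Lemma}

\begin{proof}
By~\eqref{eq-crit}, we have
$\sum w_\theta(\beta)\min(1,\lambda|\beta|)=\Theta(\sqrt\lambda)$. Taking
$\lambda=1/\ell$ and $\lambda=1/(\Lambda\ell)$ gives
$$
\sum_{|\beta|<\ell}w_\theta(\beta)\,|\beta|=O(\sqrt\ell),\qquad
\sum_{|\beta|>\Lambda\ell}w_\theta(\beta)=O\big((\Lambda\ell)^{-1/2}\big).
$$
Now take $\lambda=1/(\ell\sqrt\Lambda)$. These two ranges contribute only
$O(\Lambda^{-1/4}\sqrt\lambda)$. So for a large fixed $\Lambda$, the pieces
with $\ell\le|\beta|\le\Lambda\ell$ have $w_\theta$-weight at least
$c/\sqrt\ell\ge c/\sqrt n$, uniformly in $\theta$.

Choose $\theta$ of the required sign with $\varphi(\theta)=2L/\ell$. If $C_0$
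is large, then $2\theta$ is in the range of~\eqref{eq-crit}, we have
$\varphi(2\theta)\le5\varphi(\theta)$, and $|\theta|=\Theta(\sqrt{L/\ell})$ with
constants independent of $C_0$. For $|\beta|\ge\ell$, the definition of
$w_\theta$ gives
\begin{align*}
w_\theta(\beta)&\le w_0(\beta)/n
&&\text{if }\theta X(\beta)\le\varphi(\theta)|\beta|/2,\\
w_\theta(\beta)&\le w_{2\theta}(\beta)/n
&&\text{if }\theta X(\beta)\ge5\varphi(\theta)|\beta| .
\end{align*}
Discard these pieces, whose total $w_\theta$-weight is at most $1/n$. The
remaining ones have $w_\theta$-weight at least $1/n$ and satisfy
$L\le\theta X(\beta)\le10\Lambda L$. This gives the bounds on $X(\beta)$, and
also $w_0(\beta)\ge n^{-10\Lambda}w_\theta(\beta)$. Finally, we take
$C_0\ge c_2^2$.
\end{proof}

Let $\Lambda'=2(\Lambda+1)$ and $S^*=\lceil\Lambda'C_0L\rceil$. Let
$H=\kappa\,n^{2/3}L^{1/3}$ for a small constant $\kappa$. Begin a sequence with
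one zero and $S^*$ copies of the piece $(1,01)$, which has gain $1$. This
prefix has weight $n^{-O(1)}$.

Whenever the total gain is $S\ge S^*$, append any piece given by
Lemma~\ref{lem-steer} for $\ell=S/\Lambda'$. Use the sign $+$ until $S$ first
reaches or exceeds $H$. From then on use the sign $-$, and stop as soon as
$S<S^*$. Condition~\eqref{eq-slack} always holds, because
$$
d\le|\beta|+|X(\beta)|\le(\Lambda+1)\ell=S/2 .
$$

At each step, $|X(\beta)|$ is at most $S/2$ and of order $\sqrt{SL}$. So
$S\le2H$ throughout, and $\sqrt S$ moves by $\Theta(\sqrt L)$ in the prescribed
direction. Hence there are $\Theta(\sqrt{H/L})$ steps. All pieces have size
$O(H)$, and a positive proportion of them have size of order $H$. The total
length is thus $\Theta(H^{3/2}/\sqrt L)=\Theta(\kappa^{3/2}n)$, and we fix
$\kappa$ so that it always lies in $[c_0n,n]$ for some $c_0>0$.

The choices available at each step have total weight at least $n^{-C_1}$, and
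the final gain is $O(L)$. Together, the sequences obtained therefore contribute
at least
$$
n^{-O(\sqrt{H/L})}=e^{-O(\omega(n))}
$$
to the sums~\eqref{eq-A} for the lengths in $[c_0n,n]$. So one of these
lengths, say $n'$, satisfies $A_{n'}\ge\mu^{n'}e^{-O(\omega(n))}$.
Lemma~\ref{lem-all} completes the proof of Theorem~\ref{thm-asc}.\qed

\section{Final comments}

The results of Section~\ref{sec-test} apply to other sequences whose order of
magnitude is known. Here are two examples.
\begin{enumerate}
\item The Bell numbers satisfy $B_n^{1/n}\sim n/(e\log n)$. So
Proposition~\ref{prop-formal} gives another proof of Klazar's
theorem~\cite{Klazar} that their ordinary generating function is
differentially transcendental.

\item Let $\Sigma$ be any finite symmetric generating set of the wreath product
$\mathbb Z\wr\mathbb Z$, which is a subgroup of $\mathrm{GL}_2(\mathbb R)$. Let
$u_n$ count the words of length $n$ on $\Sigma$ that represent the identity.
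Pittet and Saloff-Coste~\cite{PSC} proved that~\eqref{eq-main} holds for even
$n$, with $\rho=|\Sigma|$. Since $u_{2n+1}\le\rho\,u_{2n}$,
Theorem~\ref{thm-test} shows that the cogrowth series $\sum u_nt^n$ is
differentially transcendental. It was known not to be D-finite~\cite{BM}.
\end{enumerate}

The test gives no information when the correction is a power of $n$. This is
the behaviour of walks in a cone~\cite{DW}, so nothing here bears on the
conjecture of~\cite{BMX} about $C_k(n)$ for $k\ge4$.

Nor have we obtained a differentially transcendental permutation class defined
by a single pattern. For the pattern $1324$, the correction conjectured from
the first $50$ terms is $\exp(-c\sqrt n)$~\cite{CGZ}, which passes the test.
However, the local exponent of $\omega(n)$ is $1/3+2/(3\log n)$, and this is
about $0.50$ at $n=50$. It would be interesting to know whether the logarithm
survives when the pattern $14523$ is no longer forbidden.

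\end{document}
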